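\documentclass{amsart}
\usepackage{amsthm, amssymb, amsfonts}
\usepackage[margin=1.0in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ol}{\overline}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[An elementary bound for counting algebraic tori]{An elementary bound for counting algebraic tori over $\bQ$ by Artin conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
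Write $N_n^{\tor}(X)$ for the number of algebraic tori over $\bQ$, up to isomorphism, of dimension $n$ and Artin conductor at most $X$. We give a short elementary proof that $N_n^{\tor}(X)\ll_n X^{8n^3+2n^2}$. This implies Lee's theorem that $N_n^{\tor}(X)\ll_n X^{\exp(C(\log n)^2)}$ for $n\ge2$, and it uses no structure theory of finite linear groups.
\end{abstract}
\maketitle

\section{Introduction} \label{Sec1}

\subsection{Counting tori by Artin conductor} \label{Sub11}

We regard $\ol{\bQ}$ as a subfield of $\bC$ and put $G_{\bQ}:=\Gal(\ol{\bQ}/\bQ)$. The real parameter $X$ is always at least $1$. A subscript on $\ll$ lists the data on which the implied constant may depend.

The number of degree-$n$ number fields of absolute discriminant at most $X$ is expected to grow linearly in $X$ for each $n\ge2$. Schmidt \cite{Sch95} bounded it by $O_n(X^{(n+2)/4})$. Successive improvements by Ellenberg--Venkatesh \cite{EV06}, Couveignes \cite{Cou20} and Lemke Oliver--Thorne \cite{LOT22} brought the exponent down to $O((\log n)^2)$.

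The same question can be asked for tori. If $T$ is a torus of dimension $n$ over $\bQ$, a choice of basis of its character lattice gives a continuous homomorphism
$$
\rho_T:G_{\bQ}\to\GL_n(\bZ)
$$
with finite image. Two tori are isomorphic exactly when their homomorphisms are conjugate under $\GL_n(\bZ)$. The fixed field of $\ker\rho_T$ is the splitting field of $T$, and $C(T)$ denotes the Artin conductor of $\rho_T$. Let $N_n^{\tor}(X)$ count the isomorphism classes of such tori with $C(T)\le X$. For a finite subgroup $H\le\GL_n(\bZ)$, possibly trivial, let $N_n^{\tor}(X;H)$ count those among them for which $\rho_T$ has image $H$ in a suitable basis. By a classical theorem of Jordan, the finite subgroups of $\GL_n(\bZ)$ fall into finitely many conjugacy classes \cite[Corollary 4.8]{Bor19}. Taking one $H$ from each class gives the finite sum
\begin{equation} \label{eq1a}
N_n^{\tor}(X)=\sum_H N_n^{\tor}(X;H).
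\end{equation}

Lee has conjectured that $N_n^{\tor}(X)\sim c_nX(\log X)^{n-1}$ for some $c_n>0$, and has proved the upper bound $X^{1+o(1)}$ for $n=2,3$; see \cite[Section 1.1]{Lee} for an account. In arbitrary dimension, he showed \cite[Theorem 1.1]{Lee} that
\begin{equation} \label{eq1b}
N_n^{\tor}(X)\ll_n X^{\exp(C(\log n)^2)} \qquad (n\ge2)
\end{equation}
with an absolute constant $C$. His argument has two parts. The first bounds $N_n^{\tor}(X;H)$ in terms of the smallest orbits in the irreducible constituents of $\bQ^n$, using tuning lattices \cite{Dum14}, a local formula of Wood--Yasuda \cite{WY15} and Noether normalization. The second produces small orbits, using the representations of alternating groups and Weisfeiler's theorem on primitive linear groups \cite{Wei12}, which rests on the classification of finite simple groups. Our purpose is to prove \eqref{eq1b} without either part.

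\subsection{Main results} \label{Sub12}

The simpler argument also gives an exponent that is polynomial in $n$.

\begin{theorem} \label{thm1a}
For every $n\ge1$,
$$
N_n^{\tor}(X)\ll_n X^{8n^3+2n^2}.
$$
In particular, \eqref{eq1b} holds with $C=11$.
\end{theorem}

The group theory we need is contained in the next statement. Given a finite subgroup $H\le\GL_n(\bZ)$ and a complex polynomial $f$ in the entries of an $n\times n$ matrix $Z$, put
$$
S_f(Z):=\sum_{h\in H}f(Zh).
$$
This is linear in $f$, and $S_f(Zh)=S_f(Z)$ for all $h\in H$.

\begin{theorem} \label{thm1b}
Let $H\le\GL_n(\bZ)$ be finite and let $A,B\in\GL_n(\bC)$. If $S_f(A)=S_f(B)$ for every monomial $f$ of degree at most $4n+1$, then $AH=BH$.
\end{theorem}

To deduce Theorem \ref{thm1a}, we attach to each torus counted by $N_n^{\tor}(X;H)$ an invertible complex matrix $B$ of size $O(X)$. The coset $BH$ determines the torus, and $S_f(B)$ is an integer for every monomial $f$. Distinct integers differ by at least $1$, so Theorem \ref{thm1b} keeps the matrices of nonisomorphic tori at distance $\gg X^{-4n}$ from each other. Comparing volumes finishes the proof. The simplification comes from using an invertible matrix where \cite{Lee} uses a single vector. The orbit $BH$ is a linear copy of $H$ itself, and on $H$ the trace takes at most $2n+1$ values.

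Several ingredients are borrowed. Encoding a number field by the values of invariants at a tuple of small algebraic integers is the method of \cite{EV06}, developed further in \cite{Cou20, LOT22}. The rows of our matrices are, up to conventions, the tuning vectors of \cite{Dum14, WY15, Lee}. The trace polynomial in the proof of Theorem \ref{thm1b} is the device of Blichfeldt \cite{Bli04} and Brauer \cite{Bra64}. The passage from degree $2n$ to degree $4n+1$ is a pointwise counterpart of a theorem of Blum-Smith--Derksen \cite[Theorem 1.1]{BD25}: in characteristic zero, if the polynomials of degree at most $D$ span the rational function field over the invariant field, then the invariants of degree at most $2D+1$ generate the invariant field. None of these results is assumed below. We do not recover the two auxiliary theorems \cite[Theorems 1.2 and 1.3]{Lee}, and for particular groups $H$ the second of them gives a smaller exponent than ours.

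\section{Preliminaries} \label{Sec2}

For a complex matrix $Z$, let $\|Z\|$ be the largest absolute value of an entry. Galois automorphisms act on matrices entry by entry. We use three textbook facts.

\begin{enumerate}
\item[(a)] Every prime $p$ that ramifies in the splitting field $L$ of $T$ divides $C(T)$. Indeed, the exponent of $p$ in $C(T)$ is at least the codimension of the subspace fixed by an inertia group at $p$ \cite[Section VII.11]{Neu99}, and $\rho_T$ is faithful on $\Gal(L/\bQ)$.
\item[(b)] If $\fD$ is the different of a number field and $\fp$ is a prime ideal of ramification index $e$ over $\bQ$, then $v_{\fp}(\fD)\le e-1+v_{\fp}(e)$ \cite[Theorem III.2.6]{Neu99}.
\item[(c)] If $\Lambda$ is a full lattice in an $m$-dimensional Euclidean space and $\Lambda^*$ is its dual, then their successive minima satisfy Mahler's inequality $\lambda_m(\Lambda)\lambda_1(\Lambda^*)\le m!$ \cite[Section VIII.5]{Cas59}.
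\end{enumerate}

\subsection{Small algebraic integers} \label{Sub21}

Bounds of the following kind are well known; compare \cite[Lemma 5.4]{PR07} and \cite[Theorem 3.1]{BSTTTZ20}. We include the proof.

\begin{lemma} \label{lem2a}
Let $L/\bQ$ be Galois of degree $m$, and let $q$ be a positive integer divisible by every prime that ramifies in $L$. Then $L$ has a $\bQ$-basis $\alpha_1,\ldots,\alpha_m\in\cO_L$ all of whose conjugates have absolute value at most $m!\,mq$.
\end{lemma}

\begin{proof}
Let $\fD$ be the different of $L$, and let $\fp$ be a prime of ramification index $e$. If $e=1$, then $v_{\fp}(\fD)=0$ by (b). Otherwise $v_{\fp}(q)\ge e$, and $e\mid m$ because $L/\bQ$ is Galois, so (b) gives $v_{\fp}(\fD)\le v_{\fp}(mq)$. Thus $mq\,\fD^{-1}\subseteq\cO_L$. A nonzero algebraic integer has a conjugate of absolute value at least $1$, so every nonzero element of $\fD^{-1}$ has a conjugate of absolute value at least $1/(mq)$.

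Let $j(\alpha):=(\tau(\alpha))_{\tau\in\Gal(L/\bQ)}\in\bC^m$ be the Minkowski embedding. The real span of $j(L)$ has dimension $m$, is stable under coordinatewise complex conjugation, and is Euclidean for the product $\langle z,w\rangle=\sum_\tau z_\tau\ol{w_\tau}$. Since $\langle j(\alpha),\ol{j(\beta)}\rangle=\Tr_{L/\bQ}(\alpha\beta)$, the dual of $\Lambda:=j(\cO_L)$ is the complex conjugate of $j(\fD^{-1})$. Hence $\lambda_1(\Lambda^*)\ge1/(mq)$, and (c) gives $\lambda_m(\Lambda)\le m!\,mq$.
\end{proof}

\subsection{Small splitting matrices} \label{Sub22}

We now run the usual averaging proof of Hilbert's Theorem 90 for $\GL_n$ (see \cite[Section X.1]{Ser79}) with this basis.

\begin{proposition} \label{prop2b}
For each finite $H\le\GL_n(\bZ)$ there is a constant $a_H>0$ with the following property. If $\rho_T$ has image $H$, then some $B\in\GL_n(\bC)$ with algebraic integer entries satisfies $\|B\|\le a_H C(T)$ and
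\begin{equation} \label{eq2a}
\sigma(B)=B\rho_T(\sigma)\qquad\text{for all }\sigma\in G_{\bQ}.
\end{equation}
\end{proposition}

\begin{proof}
Let $L$ be the splitting field of $T$, of degree $m=|H|$, and view $\rho:=\rho_T$ as an isomorphism $\Gal(L/\bQ)\to H$. By (a), Lemma \ref{lem2a} applies with $q=C(T)$. Using the basis it provides, put
$$
P_i:=\sum_{\tau\in\Gal(L/\bQ)}\tau(\alpha_i)\,\rho(\tau)^{-1}\in\Mat_n(\cO_L)\qquad(1\le i\le m).
$$
Then $\|P_i\|\ll_H C(T)$, and for $\sigma\in\Gal(L/\bQ)$,
$$
\sigma(P_i)=\sum_\tau(\sigma\tau)(\alpha_i)\,\rho(\sigma\tau)^{-1}\rho(\sigma)=P_i\,\rho(\sigma).
$$
In other words, each row $x$ of each $P_i$ satisfies $\sigma(x)=x\rho(\sigma)$.

The $m\times m$ matrix $(\tau(\alpha_i))_{i,\tau}$ is invertible, because the $\alpha_i$ form a basis of $L$. So every $\rho(\tau)^{-1}$, and in particular the identity matrix, is a complex linear combination of $P_1,\ldots,P_m$. The rows of these matrices therefore span $\bC^n$. Choose $n$ linearly independent ones as the rows of $B$.
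\end{proof}

\section{The upper bound} \label{Sec3}

Throughout this section $H$ is a finite subgroup of $\GL_n(\bZ)$ and $I$ is the identity matrix.

\begin{proof}[Proof of Theorem \ref{thm1b}]
Each $h\in H$ is an integer matrix that is diagonalizable over $\bC$, with roots of unity as eigenvalues. Thus $\tr h$ is an integer in $[-n,n]$, and it equals $n$ only for $h=I$. For $Y\in\GL_n(\bC)$, the polynomial
$$
\delta_Y(Z):=\prod_{t=-n}^{n-1}\frac{\tr(Y^{-1}Z)-t}{n-t}
$$
has degree $2n$ in the entries of $Z$, and it satisfies
\begin{equation} \label{eq3a}
\delta_Y(Y)=1\qquad\text{and}\qquad\delta_Y(Yh)=0\quad\text{for }h\in H\setminus\{I\}.
\end{equation}

By linearity, $S_f(A)=S_f(B)$ for every complex polynomial $f$ of degree at most $4n+1$. Taking $f=\delta_A$ gives $\sum_{h\in H}\delta_A(Bh)=1$, so $\delta_A(Bh)\ne0$ for some $h\in H$. Replacing $B$ by $Bh$ changes neither the hypothesis nor the conclusion, so we may assume that $\delta_A(B)\ne0$. Now fix $i,j$ and take
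$$
f(Z):=\delta_A(Z)\,\delta_B(Z)\,(Z_{ij}-A_{ij}),
$$
which has degree $4n+1$. By \eqref{eq3a}, only the term $h=I$ can contribute to $S_f(A)$ or to $S_f(B)$. Hence
$$
0=f(A)=S_f(A)=S_f(B)=f(B)=\delta_A(B)\,(B_{ij}-A_{ij}).
$$
As $i$ and $j$ were arbitrary, $B=A$.
\end{proof}

It remains to count the matrices of Proposition \ref{prop2b}.

\begin{proof}[Proof of Theorem \ref{thm1a}]
By \eqref{eq1a}, it is enough to bound $N_n^{\tor}(X;H)$. From each isomorphism class that it counts, choose a torus $T$ and a basis for which $\rho_T$ has image $H$. Let $B_T$ be a matrix given by Proposition \ref{prop2b}, so that $\|B_T\|\le a_HX$.

Let $f$ be a monomial. The polynomial $S_f$ has integer coefficients, so $S_f(B_T)$ is an algebraic integer. By \eqref{eq2a}, every $\sigma\in G_{\bQ}$ sends it to $S_f(B_T\rho_T(\sigma))=S_f(B_T)$. Therefore
\begin{equation} \label{eq3b}
S_f(B_T)\in\bZ.
\end{equation}
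There are finitely many monomials $f$ of degree at most $4n+1$, and for each of them the partial derivatives of $S_f$ have degree at most $4n$. By the mean value inequality, there is a constant $b_H>0$, independent of $X\ge1$, such that all these $f$ satisfy
\begin{equation} \label{eq3c}
|S_f(Z)-S_f(Z')|\le b_HX^{4n}\|Z-Z'\|\qquad\text{whenever }\|Z\|,\|Z'\|\le a_HX.
\end{equation}

Let $T$ and $T'$ be two different chosen tori. If $B_{T'}=B_Th$ for some $h\in H$, then \eqref{eq2a} would give
$$
\rho_{T'}(\sigma)=B_{T'}^{-1}\sigma(B_{T'})=h^{-1}\rho_T(\sigma)h\qquad(\sigma\in G_{\bQ}),
$$
and $T$ and $T'$ would be isomorphic. So $B_TH\ne B_{T'}H$. By Theorem \ref{thm1b}, some monomial $f$ of degree at most $4n+1$ has $S_f(B_T)\ne S_f(B_{T'})$. These values differ by at least $1$ by \eqref{eq3b}, and then \eqref{eq3c} yields
$$
\|B_T-B_{T'}\|\ge 2r,\qquad\text{where } r:=\frac{1}{2b_HX^{4n}}.
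$$
Thus the open $\|\cdot\|$-balls of radius $r$ centered at the $B_T$ are pairwise disjoint, and they all lie in the ball of radius $a_HX+r$ centered at $0$. Since $\Mat_n(\bC)$ has real dimension $2n^2$, comparing volumes gives
$$
N_n^{\tor}(X;H)\le\left(\frac{a_HX+r}{r}\right)^{2n^2}=\left(1+2a_Hb_HX^{4n+1}\right)^{2n^2}\ll_H X^{8n^3+2n^2}.
$$
This proves the first assertion. For $n\ge2$ we have $11\log n>7$, so
$$
8n^3+2n^2\le9n^3\le n^7\le\exp\left(11(\log n)^2\right),
$$
which gives \eqref{eq1b} with $C=11$.
\end{proof}

\end{document}
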